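\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Loss of H\"older regularity]{Loss of H\"older regularity for circle map and Arnoux--Rauzy Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Schr\"odinger operator with potential $\lambda\chi_{[0,\beta)}(n\alpha+\theta)$, where $\lambda\neq0$ and $\alpha$ has bounded density, we prove that the integrated density of states is H\"older continuous if and only if $\beta\in\Z\alpha+\Z$. The same condition characterizes power-law bounds on the transfer matrices. For almost every $(\alpha,\beta)$, the modulus of continuity is no better than a power of the logarithm near any point of the spectrum, and the spectral measure of $\delta_0$ at $\theta=0$ is zero-dimensional. H\"older continuity and power-law bounds also fail for the Tribonacci Hamiltonian, and for every linearly repetitive Arnoux--Rauzy model on at least three letters. The separable higher-dimensional versions of these models, and of almost every circle map model, have infinitely many spectral gaps at every nonzero coupling.
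\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much of the quantitative spectral theory of the Fibonacci Hamiltonian survives outside the Sturmian class. For the Fibonacci model, the transfer matrices obey power-law bounds on the spectrum \cite{IRT}, the spectral measures have positive dimension for every phase \cite{DKL}, the integrated density of states is H\"older continuous \cite{DKL,DG13}, and the spectrum of the square model is an interval at weak coupling \cite{DG11}. We study the two standard generalizations of Sturmian potentials, namely circle map potentials and Arnoux--Rauzy potentials. There are two reasons for this choice. (1) Their qualitative theory runs parallel to the Sturmian one; see \cite{DP,DZ,HP} for absence of eigenvalues and \cite{DL06} for zero-measure spectrum. (2) The dimensional theory of circle map and substitution Hamiltonians was posed as a problem by Damanik \cite[Section~9]{D00}, and for these two classes the trace map analysis behind the Sturmian results has not been made to work (compare \cite{DLQ}). To the best of our knowledge, none of the four properties above had been decided for them beyond the quasi-Sturmian case \cite{DL03}. We show that all four fail for typical circle map potentials, and that the first, third and fourth fail for the Tribonacci potential, however weak the coupling. Our tools are a determinant that measures the growth of solutions from one length scale to the next, positive solutions at the edge of the spectrum, and combinatorics on words.

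\subsection{Models and main results}

Let $\A$ be a finite alphabet, let $\Omega\subset\A^\Z$ be a minimal aperiodic subshift with shift $T$, and let $v:\A\to\R$. For $\omega\in\Omega$, define $H_\omega$ on $\ell^2(\Z)$ by
\[
(H_\omega\phi)_n=\phi_{n+1}+\phi_{n-1}+v(\omega_n)\phi_n .
\]
Its spectrum $\Sigma$ does not depend on $\omega$ and has no isolated points. Fix an ergodic measure on $\Omega$ and let $dk$ be the density of states measure; its distribution function is the integrated density of states. We refer to \cite{DF} for this material. Write $M_\omega(n,E)$ for the transfer matrix across the sites $1,\dots,n$. We call an energy $E\in\Sigma$ \emph{irregular} if
\[
\liminf_{\epsilon\downarrow0}\frac{\log dk([E-\epsilon,E+\epsilon])}{\log\epsilon}=0
\quad\text{and}\quad
\limsup_{n\to\infty}\frac{\log\norm{M_\omega(n,E)}}{\log n}=\infty
\ \text{ for all }\omega\in\Omega .
\]

For irrational $\alpha\in(0,1)$, $\beta\in(0,1)$ and $\lambda\neq0$, the \emph{circle map Hamiltonian} is obtained by taking $v(a)=\lambda a$ and letting $\Omega\subset\{0,1\}^\Z$ be the closure of the set of sequences
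\[
\omega^\theta_n=\chi_{[0,\beta)}(n\alpha+\theta \bmod 1),\qquad\theta\in\R/\Z .
\]
The Sturmian case is $\beta=\alpha$. Let $a_n$ be the partial quotients of $\alpha$ and $q_n$ the denominators of its convergents. One says that $\alpha$ has \emph{bounded density} if $\sup_n\frac1n(a_1+\dots+a_n)<\infty$. This implies $\sup_n q_n^{1/n}<\infty$, a condition that also holds for almost every $\alpha$.

\begin{thm}\label{thm:circle}
If $\sup_n q_n^{1/n}<\infty$ and $\beta\notin\Z\alpha+\Z$, then for every $\lambda\ne0$ both extrema of $\Sigma$ are irregular. If $\alpha$ has bounded density, then for every $\beta\in(0,1)$ and $\lambda\neq0$ the following are equivalent.
\begin{enumerate}
\item[\textup{(1)}] The integrated density of states is H\"older continuous.
\item[\textup{(2)}] There are $K,\gamma$ such that $\norm{M_\omega(n,E)}\le Kn^\gamma$ for all $E\in\Sigma$, $\omega\in\Omega$, $n\ge1$.
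\item[\textup{(3)}] $\beta\in\Z\alpha+\Z$.
\end{enumerate}
\end{thm}

\begin{rem}
The sufficiency of (3) comes from \cite{DL03}; its necessity is new. Munger \cite{Mu} showed that H\"older continuity fails for Sturmian potentials with large coupling and almost every frequency. That failure is caused by large partial quotients, whereas ours occurs already for the golden mean. We expect (1) to imply (3) for every irrational $\alpha$, but our proof needs the bound on $q_n$.
\end{rem}

For typical parameters the loss of regularity is far more severe, and it occurs throughout the spectrum. Call a word \emph{legal} if it occurs in $\Omega$, and let $R(L)$ be the least integer such that every legal word of length $R(L)$ contains every legal word of length $L$. We say that $\Omega$ is \emph{frequently repetitive} if, for some integer $C\ge37$, the set of $i\geq1$ with
\begin{equation}\label{eq:good}
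R(3C^i)\le C^{i+1}
\end{equation}
has upper density greater than $4/5$. This holds for linearly repetitive subshifts, that is, those with $R(L)=O(L)$. By Lemma~\ref{lem:typical} below, it also holds for almost every circle map subshift.

\begin{thm}\label{thm:flip}
Suppose that $\Omega$ is frequently repetitive and contains $\omega,\omega'$ with $\omega_n=\omega'_n$ for $n\neq0$ and $v(\omega_0)\neq v(\omega_0')$. Let $\mu$ be the spectral measure of $H_\omega$ and $\delta_0$. There is $\kappa<\infty$, depending only on $\Omega$, such that
\begin{equation}\label{eq:log}
\limsup_{\epsilon\downarrow0}\,|\log\epsilon|^{\kappa}\,dk([E-\epsilon,E+\epsilon])=\infty
\end{equation}
for $\mu$-almost every $E$, and $\mu$-almost every $E$ is irregular. The energies satisfying \eqref{eq:log} are dense in $\Sigma$, and $\mu$ is carried by a set of Hausdorff dimension zero.

For almost every $(\alpha,\beta)$, these conclusions hold for the circle map Hamiltonian with $\omega=\omega^0$ and every $\lambda\ne0$. They also hold whenever $\alpha$ is badly approximable and $\beta$ is rational.
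\end{thm}

\begin{rem}
We compare this with earlier work.
\begin{enumerate}
\item One always has $dk([E-\epsilon,E+\epsilon])=O(1/|\log\epsilon|)$ \cite{CS}. This bound is known to be optimal for limit-periodic potentials \cite{KG} and for almost Mathieu operators with Liouville frequencies \cite{ALSZ}. By Theorem~\ref{thm:flip}, it is optimal up to the exponent for a two-valued potential with golden mean frequency.
\item The closest earlier result is due to Liu, Qu and Yao \cite{LQY1}. By an explicit study of the Thue--Morse trace map, they found a dense set of energies at which the transfer matrices grow like $e^{c\sqrt n}$ and the spectral measure has local dimension zero.
\item Theorem~\ref{thm:flip} also applies to the two two-sided fixed points of the square of the period doubling substitution. There it is consistent with the unbounded trace orbits found in \cite{LQY2}, and appears to conflict with the positive Hausdorff dimension asserted in \cite{BCO}.
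\item We make no claim about the spectral measures at a typical phase.
\end{enumerate}
\end{rem}

A legal word $w$ is \emph{left special} if $aw$ is legal for at least two letters $a$. \emph{Right special} words are defined symmetrically, and a word with both properties is \emph{bispecial}. We call $\Omega$ an \emph{Arnoux--Rauzy subshift} \cite{AR} if for each length there is exactly one left special word and exactly one right special word, and these extend on their special side by every letter. On two letters these are the Sturmian subshifts. The basic example on three letters is generated by the Tribonacci substitution $a\mapsto ab$, $b\mapsto ac$, $c\mapsto a$; like every primitive substitution subshift, it is linearly repetitive.

\begin{thm}\label{thm:AR}
Let $\Omega$ be a frequently repetitive Arnoux--Rauzy subshift on at least three letters. For every nonconstant $v$, both extrema of $\Sigma$ are irregular. In particular, the integrated density of states is not H\"older continuous.
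\end{thm}

\begin{rem}
A perturbative renormalization of the strongly coupled Tribonacci chain, in which the effective coupling diverges, was described in \cite{KMDM}. Theorem~\ref{thm:AR} gives a rigorous counterpart at the edges of the spectrum, for all couplings.
\end{rem}

Finally, the separable Hamiltonian on $\ell^2(\Z^d)$, which acts as $H_\omega$ in each of the $d$ variables, has spectrum $\Sigma^{(d)}=\Sigma+\dots+\Sigma$.

\begin{thm}\label{thm:gaps}
Assume the hypotheses of Theorem~\ref{thm:flip} or of Theorem~\ref{thm:AR}, and let $E_+=\max\Sigma$. There are $0<t_j<t_j'$ with $t_j'\to0$ and $t_j'/t_j\to\infty$ such that $(E_+-t_j',E_+-t_j)\cap\Sigma=\emptyset$. Consequently, $\Sigma$ has thickness zero, and $\Sigma^{(d)}$ has infinitely many gaps for every $d\geq1$.
\end{thm}

\begin{rem}
For square tridiagonal Fibonacci Hamiltonians, Fillman, Takahashi and Yessen \cite{FTY} obtained a Cantor piece of the spectrum for certain large parameters, by showing that the one-dimensional spectra are thin near an extremum. We pass from $\Sigma$ to $\Sigma^{(d)}$ by the same localization at an extremum. We do not know when $\Sigma^{(d)}$ also contains an interval.
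\end{rem}

\section{Proof of Theorems \ref{thm:circle}, \ref{thm:flip}, \ref{thm:AR}, and \ref{thm:gaps}}

All four proofs estimate the growth of one quantity, $s(L)$, whose reciprocal is roughly the eigenvalue spacing at length scale $L$. Replacing $v$ by $-v$ reflects the spectrum, so of the two extrema we treat only $E_+=\max\Sigma$.

\subsection{Background}

For an interval $I\subset\Z$, let $\norm{\cdot}_I$ be the norm of $\ell^2(I)$ and let $H_I$ be the Dirichlet restriction of $H_\omega$ to $I$. Fix $E\in\R$ and real solutions $f,g$ of $H_\omega\phi=E\phi$ with Wronskian $f_ng_{n+1}-f_{n+1}g_n=1$. Put
\[
W(m,n)=f_mg_n-f_ng_m .
\]
Then $W(m,\cdot)$ is the solution with values $0,1$ at $m,m+1$. Hence $W(m,n)$ depends only on $E$ and on the letters strictly between $m$ and $n$. Define $s(I)\ge0$ by
\begin{equation}\label{eq:s}
s(I)^2=\sum_{m,n\in I,\ m<n}W(m,n)^2=\norm f_I^2\norm g_I^2-\langle f,g\rangle_I^2 .
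\end{equation}
Thus $s(I)$ is the Hilbert--Schmidt norm on $\ell^2(I)$ of the variation of constants operator
\[
(\mathcal Vh)_n=\sum_{m<n}W(m,n)h_m,
\]
which satisfies $(H_\omega-E)\mathcal Vh=h$ for finitely supported $h$. This way of matching lengths to energies goes back to \cite{JL,KKL}.

Since $s(I)$ depends only on the word $w=\omega|_I$, we also write it as $s(w)$. Let $s(L)$ be the minimum of $s(w)$ over the legal words of length $L$. We write $s_E$ when the energy has to be displayed. By \eqref{eq:s} and Minkowski's determinant inequality, $s(ww')\ge s(w)+s(w')$. Hence $s(L)$ is nondecreasing, $s(2)=1$, and
\begin{equation}\label{eq:mono}
s(jL)\ge j\,s(L),\qquad s(w)\le s(R(|w|)),\qquad s(L)\le\sum_{n=1}^L\norm{M_\omega(n,E)}^2
\end{equation}
for all $j\ge1$, all legal $w$, and all $\omega\in\Omega$.

\begin{lem}\label{lem:quasi}
Let $E\in\Sigma$, $L\ge2$ and $\epsilon=3/s(L)$. If $|I|\ge jR(3L)$, then $H_I$ has at least $j$ eigenvalues in $[E-\epsilon,E+\epsilon]$, for every $\omega$. In particular, $dk([E-\epsilon,E+\epsilon])\ge1/R(3L)$.
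\end{lem}

\begin{proof}
By Johnson's theorem (see \cite{DF}), for some element of $\Omega$ there is a bounded real solution $f\neq0$. Choose consecutive intervals $I_0,I_1,I_2$ of length $L$ with $\norm f_{I_0},\norm f_{I_2}\le2\norm f_{I_1}$. Choose $g$ as above with $\langle f,g\rangle_{I_2}=0$, and let $h=g\chi_{I_2}/\norm g_{I_2}^2$. Then $f+\mathcal Vh$ equals $f$ to the left of $I_2$ and vanishes from $\max I_2$ on. Moreover, $\norm h=\norm f_{I_2}/s(I_2)$.

Cutting off $f$ in the same way in $I_0$, we get a vector $\phi$ that equals $f$ on $I_1$, such that $\phi$ and $(H-E)\phi$ are supported in $I_0\cup I_1\cup I_2$ and
\[
\norm{(H-E)\phi}\le2\sqrt2\,\norm f_{I_1}/s(L)\le\epsilon\norm\phi .
\]
The underlying word of length $3L$ has $j$ disjoint occurrences in $I$. The same inequality holds on the span of the $j$ corresponding translates of $\phi$.
\end{proof}

Together with \eqref{eq:mono}, this shows that $E\in\Sigma$ is irregular as soon as, for some $\tau$ and some sequence $L\to\infty$,
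\begin{equation}\label{eq:criterion}
R(3L)\le L^\tau\qquad\text{and}\qquad\frac{\log s(L)}{\log L}\to\infty .
\end{equation}

\begin{lem}\label{lem:count}
If $H_I$ has $j\ge1$ eigenvalues in $[E-\epsilon,E+\epsilon]$, then $s_E(I)\ge\sqrt{j-1}/\epsilon$.
\end{lem}

\begin{proof}
In the span of the eigenvectors, the vectors $\phi$ that vanish at $\min I$ form a subspace of dimension at least $j-1$. For these, $h=(H_I-E)\phi$ satisfies $\phi=\mathcal Vh$ on $I$ and $\norm h\le\epsilon\norm\phi$. So $\mathcal V$ has at least $j-1$ singular values of size at least $1/\epsilon$.
\end{proof}

At $E=E_+$, every $\omega$ admits a positive solution $\psi$ (see, for example, \cite{GZ}). The equation bounds $\psi_{n\pm1}/\psi_n$ by a constant that depends only on $v$. Define the \emph{resistances}
\[
r_n=\frac1{\psi_n\psi_{n+1}},\qquad r(I)=\sum_{n\in I}r_n .
\]
Reduction of order gives
\begin{equation}\label{eq:res}
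W(m,n)=\psi_m\psi_n\,r([m,n))\qquad(m<n).
\end{equation}

\begin{lem}\label{lem:geometry}
Let $E=E_+$, and let $I$ be the union of consecutive intervals $I_0,I_1,I_2$ with $|I_0|=|I_2|=L\geq2$. If $s(I)\le Ks(L)$, then for every positive solution
\[
r(I_1)\le K^2\min\{r(I_0),r(I_2)\}.
\]
\end{lem}

\begin{proof}
For $m<m'$ in $I_0$ and $n<n'$ in $I_2$, \eqref{eq:res} gives
\[
\frac{W(m,n)W(m',n')}{W(m,m')W(n,n')}=\frac{r([m,n))}{r([m,m'))}\cdot\frac{r([m',n'))}{r([n,n'))}\ge\Big(1+\frac{r(I_1)}{r(I_0)}\Big)\Big(1+\frac{r(I_1)}{r(I_2)}\Big).
\]
Clear the denominator, square, and sum. It follows that the right-hand side is at most $s(I)^2/(s(I_0)s(I_2))\le K^2$.
\end{proof}

Call $\omega$ \emph{critical} if $\sum_{n>0}r_n=\sum_{n<0}r_n=\infty$ for every positive solution. The next lemma is a standard fact of criticality theory; compare \cite{GZ}.

\begin{lem}\label{lem:critical}
If the potentials of $\omega$ and $\omega'$ differ at the origin and nowhere else, then $\omega$ and $\omega'$ are not both critical.
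\end{lem}

\begin{proof}
Suppose that they are, and let $\psi,\psi'$ be positive solutions. Their Wronskian has a constant value $c$ on $n\ge0$. There, the increments of $\psi'/\psi$ are $cr_n$ and those of $\psi/\psi'$ are $-cr_n'$. Both quotients stay positive, so $c=0$ and $\psi_1/\psi_0=\psi_1'/\psi_0'$. Likewise $\psi_{-1}/\psi_0=\psi_{-1}'/\psi_0'$. The two equations at the origin now give $v(\omega_0)=v(\omega_0')$, a contradiction.
\end{proof}

For real $x$, let $\norm x$ be the distance from $x$ to $\Z$. We use the following standard facts: $q_{n+2}\ge2q_n$; $\norm{q_{n-1}\alpha}<1/q_n$; $\norm{j\alpha}>1/(2q_n)$ for $0<|j|<q_n$; and any $q_n$ consecutive points of an orbit of the rotation meet every arc of length $2/q_n$. The legal circle map words of length $\ell$ are the codings of the arcs cut out by the points $-j\alpha$ and $\beta-j\alpha$, $0\le j<\ell$. These arcs have length at least
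\[
\Delta(\ell)=\min\Big\{\min_{0<j<\ell}\norm{j\alpha},\ \min_{|j|<\ell}\norm{\beta-j\alpha}\Big\}.
\]
Therefore
\begin{equation}\label{eq:R}
R(\ell)\le q_n+\ell\qquad\text{whenever }q_n\Delta(\ell)\ge2 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:circle}}

The main step holds for every irrational $\alpha$.

\begin{prop}\label{prop:circle}
If $\beta\notin\Z\alpha+\Z$ and $E=E_+$, then $s(q_{n+13})/s(q_n)\to\infty$.
\end{prop}

\begin{proof}
Let $\omega^+=\omega^0$ and $\omega^-=\lim_{\theta\uparrow0}\omega^\theta$. Since $\beta\notin\Z\alpha+\Z$, these sequences differ exactly at the origin. In particular, $u=W(0,\cdot)$ is the same for both. Suppose that $s(q_{n+13})\le Ks(q_n)$ for infinitely many $n$. We consider only large such $n$, and write $q=q_n$ and $\eta=1/(4q_{n+6})$.

\emph{Step 1: two words with small $s$.} A word that realizes $s(q_{n+13})$ codes an orbit segment. We have $q_{n+13}\ge q_{n+12}+6q$ and $2/q_{n+12}\le\eta$. So this word contains
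\[
p^\pm=\omega^{\theta_\pm}|_{[-3q,3q]}\qquad\text{for some }\ {-\eta}<\theta_-<0<\theta_+<\eta,
\]
and hence $s(p^\pm)\le Ks(q)$. The arcs $(j\alpha+\theta_-,j\alpha+\theta_+]$, $|j|\le3q$, are disjoint. The one with $j=0$ contains $0$ but not $\beta$. If none contains $\beta$, then $p^+$ agrees with $\omega^+$ and $p^-$ agrees with $\omega^-$. Otherwise, let $j_n\neq0$ be the index of the arc that contains $\beta$. Then one of these two agreements persists, and the other fails only at $j_n$. Since $\norm{j_n\alpha-\beta}<\eta$ and $\beta\notin\Z\alpha+\Z$, we have $|j_n|\to\infty$.

\emph{Step 2: growth of $u$.} Suppose that $p^+$ agrees with $\omega^+$ on $[-2q,2q]$ for infinitely many $n$. For these $n$, Lemma~\ref{lem:geometry} shows that $r([-2q,-q))$ and $r((q,2q])$ are at least $r_0/K^2$, for every positive solution of $\omega^+$. So $\omega^+$ is critical. The same applies to $\omega^-$.

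By Step 1, one of $\omega^\pm$ is therefore critical. By Lemma~\ref{lem:critical} the other is not, so $j_n$ exists and $|j_n|\le2q$ for all large $n$ under consideration. Now use a positive solution of the critical sequence. For $j>0$ we have $\psi_j^2\ge c/r_{j-1}\ge c/r([0,j))$ with $c>0$, so \eqref{eq:res} gives
\[
u_j^2\ge c\,\psi_0^2\,r([0,j))\to\infty\qquad(j\to\infty).
\]
The case $j\to-\infty$ is symmetric. Hence $|u_{j_n}|\to\infty$.

\emph{Step 3: a trace bound.} The potential of $p^+$ is obtained from that of $p^-$ by adding $\lambda$ at $0$ and $-\lambda$ at $j_n$. Let $W^\pm$ be the two kernels. Adding $t$ to the potential at a site $x$ turns a solution $f$ on the left of $x$ into $f-tf_xW^-(x,\cdot)$ on the right. Let $\Phi$ be the composition of the two resulting unipotent maps of the solution space of $p^-$. Expanding the product gives
\begin{equation}\label{eq:trace}
\tr\Phi=2-\lambda^2W^-(0,j_n)W^-(j_n,0)=2+\lambda^2u_{j_n}^2 .
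\end{equation}

Take $m<m'$ in $I_0=[-3q,-2q)$ and $l<l'$ in $I_2=(2q,3q]$. Let $X^\pm$ be the matrix of values $W^\pm(x,y)$ with rows $x\in\{m,m'\}$ and columns $y\in\{l,l'\}$. On $I_2$ we have $W^+(x,\cdot)=\Phi W^-(x,\cdot)$. Hence $\tr\Phi=\tr(X^+(X^-)^{-1})$, where $\det X^-=W^-(m,m')W^-(l,l')>0$. This says that
\begin{align*}
W^-(m,m')W^-(l,l')\tr\Phi={}&W^+(m,l)W^-(m',l')+W^+(m',l')W^-(m,l)\\
&-W^+(m,l')W^-(m',l)-W^+(m',l)W^-(m,l').
\end{align*}
Taking $\ell^2$ norms in $(m,m',l,l')$, we get $s(q)^2\tr\Phi\le4s(p^+)s(p^-)$. Thus $\tr\Phi\le4K^2$, which contradicts \eqref{eq:trace} and Step 2.
\end{proof}

\begin{rem}
In the Sturmian case $j_n=1$ for all $n$, and \eqref{eq:trace} becomes the commutator trace $2+\lambda^2$, that is, the conserved Fricke--Vogt invariant up to normalization. For $\beta\notin\Z\alpha+\Z$, this quantity changes whenever $j_n$ does.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
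Let $\sup q_n^{1/n}<\infty$ and $\beta\notin\Z\alpha+\Z$. Proposition~\ref{prop:circle} gives $\frac1n\log s(q_n)\to\infty$ at $E_+$. Since $\log q_{n+1}=O(n)$, it follows that $\log s(L)/\log L\to\infty$.

We also have $q_{n+1}=O(q_n^\tau)$ for some $\tau\geq1$, and so $\norm{j\alpha}\ge c|j|^{-\tau}$ for $j\ne0$. The numbers $\delta(\ell)=\min_{|j|<\ell}\norm{\beta-j\alpha}$ are positive and tend to zero, so $\delta(\ell+1)<\delta(\ell)$ for infinitely many $\ell$. For such $\ell$ there is $0<j<2\ell$ with $\norm{j\alpha}\le2\delta(\ell)$. Hence $\Delta(\ell)\ge c'\ell^{-\tau}$, and $R(\ell)=O(\ell^{\tau^2})$ by \eqref{eq:R}. Now \eqref{eq:criterion} holds with $L=\lfloor\ell/3\rfloor$ and a larger exponent, so $E_+$ is irregular. In particular, each of (1) and (2) implies (3).

Suppose that (3) holds and that $\alpha$ has bounded density. For large $n$, some orbit segment of length $q_n+q_{n-1}$ contains both $0$ and $\beta$. It cuts the circle into two Rokhlin towers, and $\chi_{[0,\beta)}$ is constant on each floor. So $\Omega$ is generated by a morphic image of a Sturmian sequence whose rotation number has the same continued fraction tail as $\alpha$. For such quasi-Sturmian subshifts with rotation number of bounded density, the bound (2) is due to Damanik and Lenz \cite[Sections~3 and~6]{DL03}.

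Finally, assume (2). By \eqref{eq:s}, $s_E(I)\le K^2L^{2\gamma+1}=:1/\epsilon$ whenever $E\in\Sigma$ and $|I|=L$. By Lemma~\ref{lem:count}, each such $H_I$ has at most two eigenvalues within $\epsilon$ of $E$. Coupling two adjacent intervals is a perturbation of rank two. Hence $dk((E-\epsilon,E+\epsilon))\le4/L$, which gives (1).
\end{proof}

\subsection{Proof of Theorem \ref{thm:flip}}

\begin{lem}\label{lem:typical}
The circle map subshift is frequently repetitive for almost every $(\alpha,\beta)$. It is linearly repetitive if $\alpha$ is badly approximable and $\beta$ is rational.
\end{lem}

\begin{proof}
Given $C\geq37$ and $i$, put $\ell=3C^i$, $\eta=(12/C)^{1/2}$ and $N=\lceil2\ell/\eta\rceil$. Outside a set of $(\alpha,\beta)$ of measure at most $8\eta$, we have $\Delta(\ell)\ge\eta/\ell$ and $\norm{j\alpha}\ge\eta/N$ for $0<j\le N$. The first $q_n>N$ is then at most $N/\eta$, and \eqref{eq:R} gives $R(\ell)\le4\ell/\eta^2=C^{i+1}$. By Fatou's lemma, the lower density of the indices that violate \eqref{eq:good} has integral at most $8\eta$. It is therefore less than $1/5$ outside a set of measure $40\eta$. Letting $C\to\infty$ proves the first claim.

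If $\beta$ has denominator $b$, then $\norm{\beta-j\alpha}\ge\norm{bj\alpha}/b$. For badly approximable $\alpha$ this gives $\Delta(\ell)\ge c/\ell$, and the second claim follows from \eqref{eq:R}.
\end{proof}

From now on $\Omega$ is frequently repetitive and $C$ is as in the definition. We call $i$ \emph{good} if \eqref{eq:good} holds.

Let $\omega,\omega',\mu$ be as in Theorem~\ref{thm:flip} and put $\lambda=v(\omega_0')-v(\omega_0)$. The solution $u=W(0,\cdot)$ is common to $\omega$ and $\omega'$. The two kernels satisfy $W'(m,n)-W(m,n)=\lambda u_mu_n$ for $m<0<n$. Let $i$ be good, $L=C^i$, $I_+=[1,L]$ and $I_-=[-L,-1]$. The triangle inequality in $\ell^2(I_-\times I_+)$ and \eqref{eq:mono} give
\begin{equation}\label{eq:flip}
|\lambda|\,\norm u_{I_-}\norm u_{I_+}\le s(\omega|_{[-L,L]})+s(\omega'|_{[-L,L]})\le2s(CL)
\end{equation}
at every energy. Put $\sigma_i=s(C^i)/C^i$. By \eqref{eq:mono}, this sequence is nondecreasing.

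\begin{lem}\label{lem:start}
The support of $\mu$ is $\Sigma$, and $\sigma_i\to\infty$ for $\mu$-almost every $E$.
\end{lem}

\begin{proof}
For $z=E+\mathrm i\epsilon$ with $\epsilon>0$, let $\chi^\pm$ be the solutions at energy $z$ that are square summable at $\pm\infty$, normalized by $\chi_0^\pm=1$. The Borel transform $G$ of $\mu$ satisfies
\begin{equation}\label{eq:weyl}
\frac1{G(z)}=v(\omega_0)-z+\chi_1^++\chi_{-1}^-,\qquad-\operatorname{Im}\chi^\pm_{\pm1}=\epsilon\sum_{n\geq1}|\chi^\pm_{\pm n}|^2 .
\end{equation}
Suppose that $\mu$ vanishes on an open interval. Then $1/G$ extends meromorphically across it, with real values. The half-line Weyl functions $-\chi^\pm_{\pm1}$ are Borel transforms of positive measures, so both half-line operators have discrete spectrum in the interval. Since $\Sigma$ is the essential spectrum of $H_\omega$, the interval misses $\Sigma$. This proves the first claim.

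Two periodic sequences cannot differ at exactly one site, so by minimality all the potentials are aperiodic. An aperiodic ergodic potential with finitely many values has almost surely no absolutely continuous spectrum \cite{Ko}, and minimality extends this to every element of $\Omega$ \cite{LS}. Thus $\mu$ is singular, and $|G(E+\mathrm i\epsilon)|\to\infty$ as $\epsilon\downarrow0$ for $\mu$-almost every $E$.

Fix such an $E$ and take $\epsilon=1/s(I_+)$. Let $y$ be the solution at energy $E$ with $y_0=1$ and $y_1=\chi_1^+$. In $\ell^2(I_+)$ we have $\chi^+=y+\mathrm i\epsilon\mathcal V\chi^+$, so $\norm y_{I_+}\le2\norm{\chi^+}_{I_+}$. The Wronskian of $\operatorname{Re}y$ and $u$ is $1$. Hence \eqref{eq:s} and \eqref{eq:weyl} give
\[
s(I_+)^2\le4\norm{\chi^+}_{I_+}^2\norm u_{I_+}^2\le\frac{4\,s(I_+)\norm u_{I_+}^2}{|G(E+\mathrm i\epsilon)|}.
\]
As $L\to\infty$ we have $\epsilon\to0$, and so $\norm u_{I_+}^2/s(L)\to\infty$. The same holds for $I_-$. By \eqref{eq:flip}, $\sigma_{i+1}/\sigma_i\to\infty$ along the good indices.
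\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flip}]
We show that $\sigma_i$ is essentially squared at every good index. Let $\phi_n\in L^2(\mu)$ represent the projection of $\delta_n$ onto the cyclic subspace of $\delta_0$. For $\mu$-almost every $E$, the sequence $\phi_n(E)$ is a real solution with $\phi_0=1$. Moreover, $\int\phi_n^2\,d\mu\le1$; we use this averaged bound as in \cite{LS}. With $L=C^i$, the functions
\[
X_i=1+L^{-1}\big(\norm\phi_{I_-}^2+\norm\phi_{I_+}^2\big)
\]
satisfy $\int X_i\,d\mu\le3$. By \eqref{eq:s}, $s(L)\le\norm\phi_{I_\pm}\norm u_{I_\pm}$. Multiplying these two bounds and using \eqref{eq:flip}, we obtain
\[
\sigma_{i+1}\ge\frac{|\lambda|\,\sigma_i^2}{CX_i}\qquad\text{for good }i.
\]

List the good indices as $i_1<i_2<\cdots$, and put
\[
y_j=\log\sigma_{i_j},\qquad b_j=\log^+\frac{CX_{i_j}}{|\lambda|},\qquad B_j=\sum_{l\ge j}2^{j-l-1}b_l .
\]
The integrals $\int B_j\,d\mu$ are bounded. So for $\mu$-almost every $E$ all $B_j$ are finite and, by Fatou's lemma, $\liminf B_j<\infty$. Since $y_{j+1}\ge2y_j-b_j$ and $B_{j+1}=2B_j-b_j$, we have
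\[
y_{j+1}-B_{j+1}\ge2(y_j-B_j).
\]
By Lemma~\ref{lem:start}, $y_j>B_j$ for some $j$. Therefore $y_j\ge c2^j$ for all large $j$, with $c=c(E)>0$.

We have $j\ge i_j/2$ infinitely often. For these $j$ and $L=C^{i_j}$,
\[
\log s(L)\ge cL^{\gamma}\quad\text{with }\gamma=\frac{\log2}{2\log C},\qquad\text{and}\qquad R(3L)\le CL .
\]
So $E$ is irregular by \eqref{eq:criterion}, and Lemma~\ref{lem:quasi} gives \eqref{eq:log} for every $\kappa>1/\gamma$. These energies are dense in $\Sigma$ by Lemma~\ref{lem:start}. Wherever \eqref{eq:log} holds, $dk$ has infinite upper $t$-density for every $t>0$. So this set has Hausdorff dimension zero \cite[Theorem~6.9]{Ma}.

The statements about circle maps follow from Lemma~\ref{lem:typical}, since $\omega^0$ and $\lim_{\theta\uparrow0}\omega^\theta$ differ exactly at the origin when $\beta\notin\Z\alpha+\Z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:AR}}

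Here we have no pair of sequences that differ at one site, and we argue differently. We show that if $s$ grows slowly at $E_+$, then $\psi_n/\psi_{n-1}$ is constant.

We need the following facts about Arnoux--Rauzy subshifts; see \cite{GJ}. The bispecial words form a sequence $D_0,D_1,\dots$, where $D_0$ is empty and $D_n$ is both a prefix and a suffix of $D_{n+1}$. There are letters $c_n$ such that $D_nc_n$ is left special and $c_nD_n$ is right special, and every letter occurs infinitely often among the $c_n$. Put $\ell_n=|D_n|$. For a letter $a$, let $\ell_n(a)=\ell_j$, where $j$ is the last index below $n$ with $c_j=a$; let $\ell_n(a)=-1$ if there is none. Then
\begin{equation}\label{eq:justin}
\ell_{n+1}=2\ell_n-\ell_n(c_n),\qquad\sum_{a\in\A}\ell_n(a)=\ell_n-|\A| .
\end{equation}
The first identity is the length formula for palindromic closure, and the second follows from it by induction.

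Let $\Gamma_N$ be the graph whose vertices are the legal words indexed by $[-N,N)$. Two vertices are adjacent if they have the same left half or the same right half. The next lemma is a case of the connectedness of generalized extension graphs in \cite{BDD}.

\begin{lem}\label{lem:connected}
The graph $\Gamma_N$ is connected.
\end{lem}

\begin{proof}
Suppose that a function $F$ on $\Omega$ is determined by $\omega|_{[m-1,n)}$, and also by $\omega|_{[m,n+1)}$, where $m\le n$. We claim that it is determined by $w=\omega|_{[m,n)}$. This is clear if $w$ is not left special. If $w$ is left special, then there is a letter $b$ such that $awb$ is legal for all letters $a$. The value of $F$ on $aw$ then equals its value on $wb$, for every $a$. This proves the claim.

The indicator function of a component of $\Gamma_N$ is determined by $\omega|_{[-N,n)}$ for each $n\geq0$, and by $\omega|_{[m,N)}$ for each $m\leq0$. By the claim and downward induction on $n-m$, it is determined by $\omega|_{[m,n)}$ whenever $-N\le m\le0\le n\le N$. The case $m=n=0$ shows that it is constant.
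\end{proof}

Call a cylinder set $Z\subset\Omega$ a \emph{dead end} if, for all large $N$, no shortest path in $\Gamma_N$ between two vertices outside $Z$ visits $Z$. Call $i$ \emph{very good} if $i-1,\dots,i+3$ are all good. The very good indices have positive upper density. The following lemma is the only place where the third letter is used.

\begin{lem}\label{lem:dead}
Let $i$ be very good and $L=C^i$. There are a legal word $w$ with $R(|w|)\le C^3L$, and $3L$ consecutive integers $t\in(0,|w|)$, for which the cylinders
\[
Z_t=\{\omega:\omega|_{[-t,|w|-t)}=w\}
\]
are pairwise disjoint dead ends.
\end{lem}

\begin{proof}
Let $n_0$ be the least index with $\ell_{n_0}\ge3L$, and let $n>n_0$ be the least index with $c_n\neq c_{n-1}$. By \eqref{eq:justin},
\[
\ell_n-\ell_{n-1}=\ell_{n_0+1}-\ell_{n_0}\le\ell_{n_0}+1\le6L .
\]
This number is a period of $D_n$, so $D_n$ contains at most $6L$ distinct words of length $6L$. Since $\Omega$ is aperiodic, there are more than $6L$ legal words of that length. Hence $\ell_n<R(6L)\le C^2L$.

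Put $a=c_n$, choose a letter $b\notin\{c_{n-1},c_n\}$, and let $w=bD_na$. This word is legal, and $R(|w|)\le R(3C^2L)\le C^3L$. It has two properties.
\begin{enumerate}
\item[(a)] Every right special proper prefix of $w$ has length at most $\ell_n(b)+1$.
\item[(b)] Every left special proper suffix of $w$ other than $D_na$ has length at most $\ell_n(a)+1$.
\end{enumerate}
Indeed, let $bD$ be a right special proper prefix. Then $D$ is right special, and it is left special as a prefix of $D_n$. So $D=D_j$ with $j\le n$. Uniqueness of right special words gives $b=c_j$, and thus $j<n$. This proves (a), and (b) is symmetric.

Consider the integers $t$ with
\begin{equation}\label{eq:cuts}
\ell_n(b)+2\le t\le\ell_n-\ell_n(a).
\end{equation}
By \eqref{eq:justin}, their number is $|\A|-1+\sum_{e\neq a,b}\ell_n(e)$. The term $e=c_{n-1}$ equals $\ell_{n-1}\ge3L$ and the others are at least $-1$, so there are at least $3L$ such $t$.

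Suppose that $Z_t$ meets $Z_{t+p}$, where $p\geq1$ and both indices satisfy \eqref{eq:cuts}. Then $w$ has period $p\le\ell_n-\ell_n(b)-1$. So its prefix of length $\ell_n+1-p\ge\ell_n(b)+2$ is a suffix of $D_n$, and hence right special. This contradicts (a).

Now let $N\ge|w|$, and let $y\in Z_t$ and $y'\notin Z_t$ be adjacent in $\Gamma_N$. If they had the same left half, their first disagreement would produce a right special proper prefix of $w$ of length at least $t$, contrary to (a). So they have the same right half. Let $p\in[-t,0)$ be their last disagreement. Then $y|_{(p,N)}$ is left special, and so is its prefix $y|_{(p,|w|-t)}$. The latter is a proper suffix of $w$ of length at least $|w|-t\ge\ell_n(a)+2$. By (b), $p=-t$. Hence $y|_{(-t,N)}$ is the unique left special word of length $N+t-1$.

Thus all vertices outside $Z_t$ with a neighbor in $Z_t$ have the same right half, and any two of them are equal or adjacent. A path that enters and then leaves $Z_t$ can therefore be shortened.
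\end{proof}

\begin{prop}\label{prop:AR}
Under the hypotheses of Theorem~\ref{thm:AR}, at $E=E_+$,
\begin{equation}\label{eq:unbounded}
s(C^{i+1})/s(C^i)\to\infty\quad\text{as $i\to\infty$ through the very good indices.}
\end{equation}
\end{prop}

\begin{proof}
Suppose not. Then there are $K$ and an infinite set $\mathcal L$ of scales $L=C^i$, with $i$ very good, such that $s(CL)\le Ks(L)$. Fix $\omega$ and a positive solution $\psi$. Below, $c\in(0,1)$ and $K_1$ depend only on $K$, $C$ and $v$.

For $L\in\mathcal L$, \eqref{eq:mono} and Lemma~\ref{lem:geometry} show that the resistances of any two adjacent intervals of length $L$ differ by a factor of at most $K^2$. Hence
\begin{equation}\label{eq:doubling}
r(J'')\ge c\,r(J')\quad\text{for intervals }J''\subset J'\text{ with }|J''|\ge L,\ |J'|\le4C^3L .
\end{equation}
Put $\xi_x=\psi_x/\psi_{x-1}$ and fix two distinct sites $x_1,x_2$. We will show that $\xi_{x_1}=\xi_{x_2}$. Then $\xi$ is constant, and so is $v(\omega_x)=E_+-\xi_{x+1}-1/\xi_x$, which is a contradiction.

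\emph{Step 1: dead ends carry almost all of the resistance.} For $L\in\mathcal L$, take the cylinders of Lemma~\ref{lem:dead}. At most two of them contain $T^{x_1}\omega$ or $T^{x_2}\omega$. So we can select $L$ consecutive values of $t$ whose cylinders contain neither. Let $S_L$ be the set of sites $x$ for which $T^x\omega$ lies in a selected cylinder. Every interval of length $C^3L$ contains an occurrence of $w$, and hence $L$ consecutive sites of $S_L$.

We choose $L_1,L_2,\ldots\in\mathcal L$ and $N_0=1,N_1,\dots$ so that the sets $Y_h=\Z\setminus(S_{L_1}\cup\dots\cup S_{L_h})$ satisfy
\begin{equation}\label{eq:porous}
\sum_{x\in J\cap Y_h}r_x\le(1-c)^h\,r(J)\quad\text{for every interval $J$ with }|J|\ge N_h .
\end{equation}
This is trivial for $h=0$. Given it for $h$, choose $L_{h+1}\ge N_h$ and put $N_{h+1}=(C^3+2)L_{h+1}$. An interval of length at least $N_{h+1}$ splits into intervals $J'$ with $N_{h+1}\le|J'|<2N_{h+1}$. Each $J'$ contains an interval $J''\subset S_{L_{h+1}}$ of length $L_{h+1}$ such that both components of $J'\setminus J''$ have length at least $N_h$. Apply \eqref{eq:porous} to these components and \eqref{eq:doubling} to $J''$. This gives \eqref{eq:porous} for $h+1$.

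\emph{Step 2: the change of $\xi$ along an edge.} Let $L\in\mathcal L$ and $J=[-CL,CL]$. By \eqref{eq:res},
\begin{align*}
\frac{W(x,x+L)}{W(x-1,x+L)}&=\xi_x\Big(1-\frac{r_{x-1}}{r([x-1,x+L))}\Big),\\
\frac{W(x-L-1,x-1)}{W(x-L-1,x)}&=\frac1{\xi_x}\Big(1-\frac{r_{x-1}}{r([x-L-1,x))}\Big).
\end{align*}
The left-hand sides depend only on $\omega|_{[x,x+L)}$ and on $\omega|_{[x-L,x)}$, respectively. The numbers $\xi_x^{\pm1}$ and $r_{x-1}/r_x$ are bounded. By \eqref{eq:doubling}, for $x\in J$ both resistances in the denominators are at least $c\,r(J)$. So if $x,x'\in J$ and the words $\omega|_{[x-L,x+L)}$ and $\omega|_{[x'-L,x'+L)}$ are adjacent in $\Gamma_L$, then
\begin{equation}\label{eq:edge}
|\xi_x-\xi_{x'}|\le K_1\frac{r_x+r_{x'}}{r(J)} .
\end{equation}

\emph{Step 3: summing along a shortest path.} Fix $h$ and take $L\in\mathcal L$ large. By Lemma~\ref{lem:connected}, the words centered at $x_1$ and $x_2$ are joined by a shortest path in $\Gamma_L$. These two words are distinct, since $\omega$ is aperiodic. As $R(2L)\le CL$, each vertex of the path is the word centered at some site of $J$. Choose one such site for each vertex, using $x_1$ and $x_2$ for the endpoints.

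The chosen sites are distinct. They lie in $Y_h$, because the path avoids the dead ends selected at the scales $L_1,\dots,L_h$. Summing \eqref{eq:edge} along the path and using \eqref{eq:porous}, we get
\[
|\xi_{x_1}-\xi_{x_2}|\le2K_1(1-c)^h .
\]
Since $h$ is arbitrary, $\xi_{x_1}=\xi_{x_2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AR}]
The sequence $s(C^i)$ is nondecreasing and the very good indices have positive upper density. So \eqref{eq:unbounded} implies that $\frac1i\log s(C^i)$ is unbounded along the very good indices. Hence \eqref{eq:criterion} holds at $E_+$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gaps}}

\begin{lem}\label{lem:flipedge}
Under the hypotheses of Theorem~\ref{thm:flip}, \eqref{eq:unbounded} also holds at $E_+$.
\end{lem}

\begin{proof}
Otherwise there is $K$ such that, for infinitely many $L$, every legal word $w$ of length $3L$ satisfies $s(w)\le Ks(L)$. Apply Lemma~\ref{lem:geometry} with $I_1$ of length $L$ centered at the origin. It gives $r(I_0),r(I_2)\ge r_0/K^2$, while $I_0$ and $I_2$ recede to infinity. So every element of $\Omega$ is critical, which contradicts Lemma~\ref{lem:critical}.
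\end{proof}

Put $\epsilon_i=1/s_{E_+}(C^i)$. The next lemma shows that only boundedly many clusters of spectrum lie between two consecutive energy scales.

\begin{lem}\label{lem:clusters}
If $i$ is very good, then $(E_+-\Sigma)\cap[3\epsilon_{i+1},\epsilon_i/2]$ is covered by at most $4C^5$ intervals of the form $[2t/3,2t]$.
\end{lem}

\begin{proof}
Fix $\omega$ and an interval $J$ of length $C^{i+4}$. Split $J$ into $C^5$ intervals $I$ of length $C^{i-1}$. By \eqref{eq:mono}, each has $s_{E_+}(I)\le1/\epsilon_i$. By Lemma~\ref{lem:count}, each $H_I$ then has at most two eigenvalues in $[E_+-\epsilon_i,E_+]$, and it has none above $E_+$. Coupling these intervals is a perturbation of rank less than $2C^5$. So $H_J$ has at most $4C^5$ eigenvalues $E_+-t$ with $0\le t\le\epsilon_i$.

Now let $E=E_+-\epsilon\in\Sigma$ with $3\epsilon_{i+1}\le\epsilon\le\epsilon_i/2$. Apply Lemma~\ref{lem:quasi} at $E_+$ with $L=C^{i+1}$. It shows that the restriction to any legal word of length $C^{i+3}$ has at least $C\ge37$ eigenvalues in $[E_+-3\epsilon_{i+1},E_+]$. All of these lie within $\epsilon$ of $E$, so Lemma~\ref{lem:count} gives $s_E(C^{i+3})\ge6/\epsilon$.

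Apply Lemma~\ref{lem:quasi} again, this time at $E$ with $L=C^{i+3}$. It shows that $H_J$ has an eigenvalue $E_+-t$ with $|t-\epsilon|\le\epsilon/2$. Then $t\le\epsilon_i$ and $\epsilon\in[2t/3,2t]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaps}]
By Proposition~\ref{prop:AR} or Lemma~\ref{lem:flipedge}, $\epsilon_i/\epsilon_{i+1}\to\infty$ along the very good indices. The intervals in Lemma~\ref{lem:clusters} are bounded in number, and each has endpoint ratio $3$. So they leave uncovered subintervals $(t_j,t_j')$ with $t_j'\to0$ and $t_j'/t_j\to\infty$. The corresponding gap of $\Sigma$ has length at least $t_j'-t_j$, and the part of $\Sigma$ to its right has diameter at most $t_j$. Hence $\Sigma$ has thickness zero.

Consider a sum of $d$ elements of $E_+-\Sigma$. It is at most $dt_j$ if all terms are at most $t_j$, and it is at least $t_j'$ otherwise. So $\Sigma^{(d)}$ misses $(dE_+-t_j',dE_+-dt_j)$, which is nonempty for large $j$. These intervals accumulate at $dE_+$, which is not an isolated point of $\Sigma^{(d)}$. They therefore lie in infinitely many different gaps.
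\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} P.~Arnoux and G.~Rauzy, \emph{Repr\'esentation g\'eom\'etrique de suites de complexit\'e $2n+1$}, Bull. Soc. Math. France \textbf{119} (1991), 199--215.

\bibitem{ALSZ} A.~Avila, Y.~Last, M.~Shamis, and Q.~Zhou, \emph{On the abominable properties of the almost Mathieu operator with well approximated frequencies}, arXiv:2110.07974.

\bibitem{BCO} V.~R. Bazao, T.~O. Carvalho, and C.~R. de~Oliveira, \emph{Lower bounds for fractal dimensions of spectral measures of the period doubling Schr\"odinger operator}, arXiv:2008.13639.

\bibitem{BDD} V.~Berth\'e, C.~De~Felice, F.~Dolce, J.~Leroy, D.~Perrin, C.~Reutenauer, and G.~Rindone, \emph{Acyclic, connected and tree sets}, Monatsh. Math. \textbf{176} (2015), 521--550.

\bibitem{CS} W.~Craig and B.~Simon, \emph{Subharmonicity of the Lyaponov index}, Duke Math. J. \textbf{50} (1983), 551--560.

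\bibitem{D00} D.~Damanik, \emph{Gordon-type arguments in the spectral theory of one-dimensional quasicrystals}, Directions in Mathematical Quasicrystals, CRM Monogr. Ser. \textbf{13}, Amer. Math. Soc., 2000, 277--305.

\bibitem{DF} D.~Damanik and J.~Fillman, \emph{One-dimensional ergodic Schr\"odinger operators, I. General theory}, Amer. Math. Soc., 2022.

\bibitem{DG11} D.~Damanik and A.~Gorodetski, \emph{Spectral and quantum dynamical properties of the weakly coupled Fibonacci Hamiltonian}, Commun. Math. Phys. \textbf{305} (2011), 221--277.

\bibitem{DG13} D.~Damanik and A.~Gorodetski, \emph{H\"older continuity of the integrated density of states for the Fibonacci Hamiltonian}, Commun. Math. Phys. \textbf{323} (2013), 497--515.

\bibitem{DKL} D.~Damanik, R.~Killip, and D.~Lenz, \emph{Uniform spectral properties of one-dimensional quasicrystals, III. $\alpha$-continuity}, Commun. Math. Phys. \textbf{212} (2000), 191--204.

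\bibitem{DL03} D.~Damanik and D.~Lenz, \emph{Uniform spectral properties of one-dimensional quasicrystals, IV. Quasi-Sturmian potentials}, J. Anal. Math. \textbf{90} (2003), 115--139.

\bibitem{DL06} D.~Damanik and D.~Lenz, \emph{Zero-measure Cantor spectrum for Schr\"odinger operators with low-complexity potentials}, J. Math. Pures Appl. \textbf{85} (2006), 671--686.

\bibitem{DLQ} D.~Damanik, Q.-H. Liu, and Y.-H. Qu, \emph{Spectral properties of Schr\"odinger operators with pattern Sturmian potentials}, arXiv:1511.03834.

\bibitem{DZ} D.~Damanik and L.~Q. Zamboni, \emph{Combinatorial properties of Arnoux--Rauzy subshifts and applications to Schr\"odinger operators}, Rev. Math. Phys. \textbf{15} (2003), 745--763.

\bibitem{DP} F.~Delyon and D.~Petritis, \emph{Absence of localization in a class of Schr\"odinger operators with quasiperiodic potential}, Commun. Math. Phys. \textbf{103} (1986), 441--444.

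\bibitem{FTY} J.~Fillman, Y.~Takahashi, and W.~Yessen, \emph{Mixed spectral regimes for square Fibonacci Hamiltonians}, arXiv:1504.01754.

\bibitem{GZ} F.~Gesztesy and Z.~Zhao, \emph{Critical and subcritical Jacobi operators defined as Friedrichs extensions}, J. Differential Equations \textbf{103} (1993), 68--93.

\bibitem{GJ} A.~Glen and J.~Justin, \emph{Episturmian words: a survey}, RAIRO Theor. Inform. Appl. \textbf{43} (2009), 403--442.

\bibitem{HP} L.~Hetzel and R.~Pavlov, \emph{Periodic structure and Schr\"odinger operators for codings of circle rotations}, arXiv:2609.00301.

\bibitem{IRT} B.~Iochum, L.~Raymond, and D.~Testard, \emph{Resistance of one-dimensional quasicrystals}, Physica A \textbf{187} (1992), 353--368.

\bibitem{JL} S.~Jitomirskaya and Y.~Last, \emph{Power-law subordinacy and singular spectra, I. Half-line operators}, Acta Math. \textbf{183} (1999), 171--189.

\bibitem{KKL} R.~Killip, A.~Kiselev, and Y.~Last, \emph{Dynamical upper bounds on wavepacket spreading}, Amer. J. Math. \textbf{125} (2003), 1165--1198.

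\bibitem{Ko} S.~Kotani, \emph{Jacobi matrices with random potentials taking finitely many values}, Rev. Math. Phys. \textbf{1} (1989), 129--133.

\bibitem{KMDM} J.~Krebbekx, A.~Moustaj, K.~Dajani, and C.~Morais~Smith, \emph{Multifractal properties of Tribonacci chains}, arXiv:2304.11144.

\bibitem{KG} H.~Kr\"uger and Z.~Gan, \emph{Optimality of log H\"older continuity of the integrated density of states}, Math. Nachr. \textbf{284} (2011), 1919--1923.

\bibitem{LS} Y.~Last and B.~Simon, \emph{Eigenfunctions, transfer matrices, and absolutely continuous spectrum of one-dimensional Schr\"odinger operators}, Invent. Math. \textbf{135} (1999), 329--367.

\bibitem{LQY1} Q.-H. Liu, Y.-H. Qu, and X.~Yao, \emph{``Mixed spectral nature'' of Thue--Morse Hamiltonian}, arXiv:1512.08011.

\bibitem{LQY2} Q.-H. Liu, Y.-H. Qu, and X.~Yao, \emph{The spectrum of period-doubling Hamiltonian}, Commun. Math. Phys. \textbf{394} (2022), 1039--1100.

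\bibitem{Ma} P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{Mu} P.~Munger, \emph{Frequency dependence of H\"older continuity for quasiperiodic Schr\"odinger operators}, arXiv:1310.8553.

\end{thebibliography}

\end{document}
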